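# Sustainability without Chaos: Invariant Tori of Hierarchical Lotka–Volterra Models at Arbitrarily High Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hamiltonian Lotka–Volterra model of $n$ hierarchically ordered species, with $n\ge4$ even. Numerical work on four species has led to the conclusion that chaotic mixing is what sustains coexistence. We prove that coexistence does not need chaos, at any sufficiently high energy. For all sustainable parameters, every high energy level carries a linearly stable periodic orbit. Invariant tori around it occupy a fraction of the level that stays bounded away from zero as the energy tends to infinity. This holds for all sustainable parameters when $n=4$, and outside an algebraic hypersurface for every even $n$. For almost all parameters we give an explicit lower bound for the fraction. For four species with equal equilibrium populations, the bound is $\pi\sqrt5/84\approx 8.4\%$.

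**Keywords:** Lotka–Volterra; KAM theory; Non-ergodicity; Sustainability

## 1 Introduction

The two-species predator–prey model of Lotka and Volterra [1] is integrable, and its populations oscillate periodically. Conservative models with more species are still Hamiltonian, but their dynamics can be far more complicated [2]. In the hierarchical model, each species preys on all those ranked below it. Integrable cases of this model were found in [3,4].

Christodoulidi, Kouloukas, Drossos and Bountis [5] compared integrability with sustainability for four species. They observed that the known integrable families are not sustainable. For sustainable parameters they computed Lyapunov exponents and surfaces of section at energy $E=8$. They concluded that chaos is vital for coexistence, because it supplies the topological mixing that keeps orbits away from extinction.

Their sections also contain islands, as one expects near an elliptic equilibrium. The real test of their conclusion is therefore at high energy, where the computations of [3] show chaos prevailing over ordered motion. We settle this test rigorously, for all sustainable four-species models and for generic ones in every even dimension. A definite proportion of each high energy level is quasi-periodic. In particular the flow is not ergodic, and for four species it is not even topologically transitive.

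Our starting point is a piecewise linear limit of the flow. Such limits were developed by Alishah, Duarte and Peixe [6], who report chaos together with elliptic islands in two replicator systems on the five-dimensional simplex. Ostrovski and van Strien [7] observed islands in related piecewise affine maps. Averaging and KAM theory were used by Rom-Kedar and Turaev [8] to prove non-ergodicity of repelling particles at high energy.

Two features of the hierarchical model make a result for general parameters possible. One branch of the limit map preserves a Lorentzian quadratic form, which forces ellipticity. That branch is linear and has no twist, but its first correction can be computed exactly and supplies the twist.

Section 2 describes the model and states the theorem. Section 3 analyzes the linear limit, and Section 4 derives its correction. Section 5 constructs and measures the tori.

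## 2 The model

Let $n=2d+2\ge4$ and consider

$$\dot x_l=x_l\Big(\sum_{m>l}x_m-\sum_{m<l}x_m+r_l\Big),\qquad x_l>0,\quad l=1,\dots,n. \tag{1}$$

Let $U$ be the matrix with $U_{lm}=1$ for $l<m$ and zeros elsewhere. The community matrix $A=U-U^{\mathsf T}$ has determinant $1$. Put $k=A^{-1}r$. In the variables $\log x_l$ the system is Hamiltonian [3], with symplectic form $u^{\mathsf T}A^{-1}v$ and

$$H=\sum_l(x_l+k_l\log x_l).$$

A solution is *sustainable* if it stays in a compact subset of the open orthant for $t\ge0$. The following criterion is classical in substance [1,3].

**Proposition 1.** *If all $k_l<0$, every solution is sustainable. Otherwise none is.*

*Proof.* In the first case the levels of $H$ are compact. If $k_l\ge0$, the $l$-th component of $A^{-1}\log x$ has derivative at least $x_l$. On a compact subset of the orthant it would therefore grow without bound. ∎

From now on $c=-k$ has positive entries. Then

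$$r=-Ac,\qquad r_{l+1}-r_l=c_l+c_{l+1},\qquad r_1<0<r_n .$$

Write $q(u)=\sum_{l<m}u_lu_m$. By a *KAM torus* we mean an invariant Lagrangian torus on which the flow is conjugate to a linear flow. All Lyapunov exponents vanish on it. Indeed, the linearized flow is bounded on its tangent bundle and, by symplectic duality, on its normal bundle.

Let $f(E)$ be the fraction of the Liouville measure of $H^{-1}(E)$ occupied by KAM tori.

**Theorem.** *Let $n\ge4$ be even and all $k_l<0$.*

*(a) For all large $E$, the level $H^{-1}(E)$ contains a linearly stable periodic orbit, with period asymptotic to $E/q(c)$.*

*(b) If $n=4$, then $\liminf_{E\to\infty}f(E)>0$ for every $k$. For each even $n$, the same holds for every $k$ outside the zero set of a nonzero polynomial.*

*(c) For almost every $k$,*

$$\liminf_{E\to\infty}f(E)\ \ge\ f_*:=\frac{(n-1)!\,c_1\cdots c_n}{q(c)}\operatorname{vol}\mathcal D>0,$$

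*where $\mathcal D$ is the convex set defined in (5). The bound also holds for $k=(-1,-1,-1,-1)$, where $f_*=\pi\sqrt5/84$.*

For large $E$, define a small $\varepsilon$ by $E=\varepsilon^{-1}+(\sum c_l)\log\varepsilon$. Put $\xi_l=\varepsilon x_l$ and $z_l=\varepsilon\log\xi_l$. The motion on $H^{-1}(E)$ becomes

$$\dot z=\varepsilon r+A\xi,\qquad H_\varepsilon(z):=\sum_l e^{z_l/\varepsilon}-c\cdot z=1. \tag{2}$$

In the time $\varepsilon t$, this is the Hamiltonian flow of $H_\varepsilon$.

## 3 Linear stability analysis

The orbits we study alternate between long quiet periods and short outbreaks. In an outbreak the species dominate in the order $n,n-1,\dots,1$. We describe it by the vector $T=\int\xi\,dt$. This section studies the limiting map from one outbreak to the next.

Write $\equiv$ for equality modulo multiples of $r$, and set

$$b(u,v)=u^{\mathsf T}Uv,\qquad V=\{T:r\cdot T=0\},\qquad W=\{v\in V:b(c,v)=0\}.$$

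Note that $c\in V$ and $b(u,u)=q(u)$. For $v\in V$ we have $b(c,v)=b(v,c)$, because $v^{\mathsf T}Ac=0$.

Suppose $T\in V$ and $UT\equiv0$. The last row gives $UT=0$, so $T$ is a multiple of $e_1$, and then $T=0$. Thus $U$ identifies $V$ with $\mathbb R^n/\mathbb Rr$. We may therefore define $L:V\to V$ by

$$ULT\equiv U^{\mathsf T}T,\qquad\text{equivalently}\qquad b(v,LT)=b(T,v)\quad\text{for all }v\in V. \tag{3}$$

Writing $U^{\mathsf T}T-ULT=\lambda(T)r$ and comparing rows gives

$$T_l+(LT)_{l+1}=(c_l+c_{l+1})\lambda(T),\qquad \lambda(T)=\frac{T_1+\dots+T_{n-1}}{r_n}. \tag{4}$$

On $W$ put $\omega(u,v)=(Uu)^{\mathsf T}A^{-1}Uv$.

**Proposition 2.** *The map $L$ fixes $c$ and preserves $q$, $W$ and $\omega$. For nonzero $v\in W$,*

$$\omega(v,Lv)=-q(v)>0 .$$

*Hence $\omega$ is symplectic, and $L|_W$ is a rotation with eigenvalues $e^{\pm i\vartheta_j}$, where $0<\vartheta_j<\pi$ and $j=1,\dots,d$.*

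*Proof.* Since $Uc-U^{\mathsf T}c=-r$, we have $Lc=c$. By (3), $q(LT)=b(T,LT)=q(T)$.

The form $2q(u)=(\sum u_l)^2-\sum u_l^2$ has signature $(1,n-1)$, and $q(c)>0$. The space $W$ is the $q$-orthogonal complement of $c$ in $V$. It is therefore $L$-invariant, and $q$ is negative definite on it.

Since $r^{\mathsf T}A^{-1}=c^{\mathsf T}$, multiples of $r$ do not contribute to $\omega$. We may thus replace $ULv$ by $Uv-Av$. Expanding gives $\omega(Lu,Lv)=\omega(u,v)$ and $\omega(v,Lv)=-q(v)$. The last identity also excludes the eigenvalues $\pm1$ on $W$. ∎

Let $T^*=c/q(c)$ and $\Pi=T^*+W$. Define

$$\mathcal D=\operatorname{int}_\Pi\{T\in\Pi:\ L^mT\text{ has positive entries for all }m\in\mathbb Z\}. \tag{5}$$

This is a bounded, convex, $L$-invariant neighborhood of $T^*$. Its volume is taken with respect to $|\omega^d|/d!$.

## 4 The return map at high energy

We use the section $\Sigma=\{z_1=z_n\}$. For $u\in\mathcal D$, let $z(u)\in\Sigma$ be the point with $z(u)\equiv-Uu$. It satisfies $-c\cdot z(u)=1$. It lies strictly between $-U^{\mathsf T}L^{-1}u$ and $-Uu$, so all its coordinates are negative.

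The vector $A(e_n-e_1)$ spans the kernel of the symplectic form restricted to $\Sigma$. Its scalar product with $c$ is $r_n-r_1\ne0$. An exponentially small shift along it moves $z(u)$ to a point $z^0(u)$ with $H_\varepsilon=1$. Thus $u$ is a coordinate on a piece of the section, and the symplectic form in this coordinate is exactly $\omega$. Let $F_\varepsilon$ be the first return map to this piece.

For $T\in V$ with positive entries, define

$$X_l(T)=\sum_{m>l}r_mT_m,\qquad S(T)=\sum_{l=1}^n\int_0^{T_l}\log(X_l+r_ls)\,ds .$$

We have $X_0=X_n=0$. The numbers $X_1,\dots,X_{n-1}$ are positive, because the $r_l$ increase. The first and last terms of $S$ are $T_1(\log X_1-1)$ and $T_n(\log X_{n-1}-1)$, so $S$ is analytic in $T$ and $c$. If no $r_l$ vanishes, then

$$S=\sum_{l=1}^{n-1}\gamma_l\,(X_l\log X_l-X_l),\qquad \gamma_l=\frac1{r_{l+1}}-\frac1{r_l}. \tag{6}$$

Let $Y$ be the Hamiltonian vector field of $S|_\Pi$, defined by $\omega(Y,\cdot)=dS$.

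**Proposition 3.** *Every compact $K\subset\mathcal D$ has a complex neighborhood on which, for small $\varepsilon$, the map $F_\varepsilon$ is holomorphic and*

$$F_\varepsilon(u)=L\big(u+\varepsilon Y(u)\big)+O(\varepsilon^2) \tag{7}$$

*uniformly. The return time is $\varepsilon^{-1}(\ell(u)+o(1))$, where $\ell$ is affine, positive on $\mathcal D$, and $\ell(T^*)=1/q(c)$.*

*Proof.* Following Volterra, put $Q=\int_0^t\xi\,dt$. Also put $\chi=\sum\xi_l$. Along a solution,

$$z=z^0+\varepsilon t\,r+AQ,\qquad \chi=1+c\cdot z=\chi(0)+r\cdot Q. \tag{8}$$

*Step 1: the limiting polygon.* Let $\Gamma(u)$ first run along $r$ from $z(u)$ to $-Uu$. For $l=n,\dots,1$ in turn, it then runs along the "side $l$"

$$z=-Uu+\sum_{m>l}u_mAe_m+sAe_l,\qquad 0\le s\le u_l .$$

It arrives at $-U^{\mathsf T}u$, and finally runs along $r$ to $z(Lu)$.

On side $l$ we have $z_l=0$ and $1+c\cdot z=X_l(u)+r_ls$. The other coordinates are negative, except that $z_{l+1}=0$ at the first endpoint and $z_{l-1}=0$ at the last.

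*Step 2: the solution follows the polygon.* Fix a small $\delta>0$, and then a complex neighborhood of $K$ of radius much smaller than $\delta$. For complex $u$, define $\Gamma(u)$ by the same formulas. Call a quantity *negligible* if it is $O(e^{-\kappa/\varepsilon})$ for some $\kappa>0$.

We continue the solution in stages, each with its own complex independent variable. In each stage we assume that the solution is near $\Gamma(u)$ and obtain estimates that confirm the assumption. The usual continuation argument then applies.

(i) Let $z_n$ run along the segment from $z_n^0$ to $\varepsilon\log\delta$. Then $|\xi_n|\le\delta$, and the other $\xi_m$ are negligible. Up to negligible terms,

$$\varepsilon t=(z_n-z_n^0)/r_n,\qquad Q_n=\xi_n/r_n,\qquad Q_m=0\quad(m<n).$$

By (8), the other coordinates stay within $O(\delta)$ of the initial segment of $\Gamma(u)$. Their real parts therefore stay negative and away from zero. The stage ends within $O(\varepsilon)$ of the point $s=\delta/r_n$ of side $n$.

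(ii) For $l=n-1,\dots,1$ in turn, use the variable $D=z_l-z_{l+1}$. It runs along the segment from its current value to $-\delta$, and then along the real axis to $\delta$. On this path $\phi=(1+e^{-D/\varepsilon})^{-1}$ is bounded.

Here $\chi=1+c\cdot z$ is bounded away from zero. Up to negligible terms, $\xi_l=\chi\phi$, $\xi_{l+1}=\chi(1-\phi)$, and the other $\xi_m$ vanish. Since $\dot D=\xi_l+\xi_{l+1}-\varepsilon(c_l+c_{l+1})$, we obtain, again up to negligible terms,

$$\frac{dQ_l}{dD}=\phi\,(1+O(\varepsilon)),\quad \frac{dQ_{l+1}}{dD}=(1-\phi)(1+O(\varepsilon)),\quad \frac{dt}{dD}=\frac{1+O(\varepsilon)}{\chi}. \tag{9}$$

The function $\phi$ differs from a step function by $O(\varepsilon)$ in $L^1$. By (8), the solution stays within $O(\varepsilon)$ of sides $l+1$ and $l$.

(iii) Next let $\chi$ run along the segment from its current value to $\delta$. All $\xi_m$ with $m>1$ are negligible, so $dQ_1/d\chi=1/r_1$ up to negligible terms. The solution stays within $O(\varepsilon)$ of side $1$.

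(iv) Finally use $z_1$ as the variable, with the estimates of (i). The solution crosses $\Sigma$ transversally near $z(Lu)$.

Every stage depends holomorphically on $u$, and for real $u$ the construction gives the real orbit. Any intermediate crossing of $\Sigma$ occurs where $\chi$ is not negligible, so we have constructed the first return.

The limit $\ell(u)$ of $\varepsilon t$ is the total parameter length of the two segments along $r$, which is affine in $u$. At $T^*$ the polygon closes, so $\ell(T^*)=\lambda(T^*)=1/q(c)$.

*Step 3: the first correction.* Let $T=u+O(\varepsilon)$ be the final value of $Q$. By (8), $r\cdot T$ is negligible, so we may regard $T$ as an element of $V$.

Let $\tau_l$ be the time at which $z_l=z_{l+1}$ in stage (ii). We have $\int_{-\infty}^0\phi\,dD=\int_0^\infty(1-\phi)\,dD=\varepsilon\log2$. So at time $\tau_l$, with errors $O(\varepsilon^2)$,

$$Q_m=0\ \ (m<l),\quad Q_l=\varepsilon\log2,\quad Q_{l+1}=T_{l+1}-\varepsilon\log2,\quad Q_m=T_m\ \ (m>l+1).$$

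At the same time $\xi_l$ and $\xi_{l+1}$ equal $X_l(T)/2+O(\varepsilon)$. Insert this into rows $l$ and $l+1$ of (8). The terms $\log 2$ cancel, leaving

$$(z^0+UT)_m=\varepsilon(\log X_l-r_m\tau_l)+O(\varepsilon^2),\qquad m=l,\ l+1 .$$

By (9), $\tau_l-\tau_{n-1}=t_l+O(\varepsilon)$, where

$$t_{n-1}=0,\qquad t_{l-1}-t_l=\int_0^{T_l}\frac{ds}{X_l+r_ls}\quad(2\le l\le n-1).$$

Define $w(T)$ by $w_m=\log X_l-r_mt_l$ for $m=l,l+1$. The two definitions of $w_m$ agree when both apply. The initial and final points then satisfy

$$z^0\equiv-UT+\varepsilon w+O(\varepsilon^2),\qquad z^{\rm end}\equiv-U^{\mathsf T}T+\varepsilon w+O(\varepsilon^2). \tag{10}$$

*Step 4: the Hamiltonian.* If no $r_l$ vanishes, then $T_l=(X_{l-1}-X_l)/r_l$. Therefore, on $V$,

$$w\cdot dT=\sum_{l=1}^{n-1}\Big(\frac{w_{l+1}}{r_{l+1}}-\frac{w_l}{r_l}\Big)dX_l=\sum_{l=1}^{n-1}\gamma_l\log X_l\,dX_l=dS .$$

By continuity, $w\cdot dT=dS$ for all $c$.

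Choose $g\in V$ with $Ug\equiv w$, and let $g'=L^{-1}g$. By (10), $u=T-\varepsilon g+O(\varepsilon^2)$ and $F_\varepsilon(u)=LT-\varepsilon g+O(\varepsilon^2)$. This is (7) with $Y=g-g'\in W$.

Finally, $U^{\mathsf T}g'\equiv w$ and $UY\equiv-Ag'$. Hence $\omega(Y,v)=g'^{\mathsf T}Uv=w\cdot v=dS(v)$ for $v\in W$. ∎

**Proof of part (a).** Since $L-1$ is invertible on $W$, the map $F_\varepsilon$ has a fixed point within $O(\varepsilon)$ of $T^*$. Its derivative $J$ there is symplectic and tends to $L$. The quadratic form $\omega(v,Jv)$ is $J$-invariant. By Proposition 2, it is positive definite for small $\varepsilon$. So all powers of $J$ are bounded; this is Krein's classical stability argument. The period follows from Proposition 3 and $\varepsilon^{-1}\sim E$. ∎

## 5 Invariant tori

### 5.1 Averaging and the KAM theorem

We use the following form of the KAM theorem for maps [9,10,11].

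> Let $h$ be real analytic near a closed ball $B\subset\mathbb R^d$, with $\det h''\ne0$ on $B$. Fix a complex neighborhood of $B\times\mathbb T^d$ and $\eta>0$. Every real analytic exact symplectic map that is sufficiently close, on this neighborhood, to
> $$(I,\theta)\mapsto(I,\ \theta+\alpha+\nabla h(I)) \tag{11}$$
> has invariant analytic Lagrangian tori covering $B\times\mathbb T^d$ up to measure $\eta$. On each of them it is analytically conjugate to a Diophantine rotation.

By compactness, the required closeness is independent of $\alpha\in\mathbb T^d$.

Let $\mathbb G$ be the closure of the group generated by $L$. Let $\bar S$ be the average of $S$ over $\mathbb G$, and let $\varphi^t$ be its Hamiltonian flow.

When the $\vartheta_j$ are distinct, choose eigenvectors $v^j$ and write

$$u=T^*+\sum_j(\zeta_jv^j+\overline{\zeta_jv^j}).$$

Then $\theta_j=\arg\zeta_j$ and suitable multiples $I_j$ of $|\zeta_j|^2$ are canonical coordinates. In them, $L$ is the shift $\theta\mapsto\theta+\vartheta$. A *resonance* is a relation $\sum m_j\vartheta_j\in2\pi\mathbb Z$ with $0\ne m\in\mathbb Z^d$. Its order is $\sum|m_j|$.

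**Lemma 1.** *Assume the $\vartheta_j$ are distinct.*

*(A) Suppose $\bar S=h_1(I)+h(I)+O(|\zeta|^{2p+1})$, where $h_1$ is affine, $h$ is a homogeneous polynomial of degree $p\ge2$, and $\det h''\not\equiv0$. Then $\liminf f(E)>0$.*

*(B) Suppose there are no resonances, so that $\bar S=\bar S(I)$, and that $\det\bar S''\not\equiv0$. Then $\liminf f(E)\ge f_*$.*

*Proof. Averaging.* Work in a $\mathbb G$-invariant complex domain on which (7) holds. Fix $t_0>0$ and put $N=\lfloor t_0/\varepsilon\rfloor$. The points $u_m=L^{-m}F_\varepsilon^m(u)$ satisfy

$$u_{m+1}=u_m+\varepsilon L^{-m}Y(L^mu_m)+O(\varepsilon^2).$$

As $M\to\infty$, the means of $L^{-m}Y\circ L^m$ over $M$ consecutive indices converge uniformly to the vector field of $\bar S$. Group the steps into blocks of length $M$ and apply Gronwall's inequality. Letting first $\varepsilon\to0$ and then $M\to\infty$ gives

$$L^{-N}F_\varepsilon^N\longrightarrow\varphi^{t_0}. \tag{12}$$

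The convergence is uniform on compact sets whose $\varphi^t$-orbits stay in the domain for $0\le t\le t_0$. The map $F_\varepsilon$ is symplectic on a convex real domain, so it and its iterates are exact.

*Tori of the iterate.* In case (B), take $t_0=1$. By (12), $F_\varepsilon^N$ is $o(1)$-close to (11) with $h=\bar S$ and $\alpha=N\vartheta$. By analyticity, $\det\bar S''\ne0$ almost everywhere. Exhaust the action domain, up to arbitrarily small measure, by finitely many disjoint balls on which this holds and no $I_j$ vanishes. The KAM theorem shows that invariant tori of $F_\varepsilon^N$ cover $\mathcal D$ up to measure $o(1)$.

In case (A), rescale $\zeta=\rho\zeta'$. Up to a constant, the Hamiltonian of $\varphi^t$ becomes

$$h_1(I')+\rho^{2p-2}\big(h(I')+O(\rho)\big).$$

The flow of $h_1$ is a rotation, which preserves $h$ and the size of the remainder. Choose a ball $B$ on which $\det h''\neq0$ and no $I'_j$ vanishes, and take $t_0=\rho^{2-2p}$. Then $\varphi^{t_0}$ is $O(\rho)$-close to a map (11) on a fixed complex neighborhood of $B\times\mathbb T^d$. Fix $\rho$ small enough for the KAM theorem, and then let $\varepsilon\to0$. By (12), the tori of $F_\varepsilon^N$ have measure bounded below independently of $\varepsilon$.

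*Tori of the flow.* Let $\mathcal T$ be one of these tori. Its images under $F_\varepsilon$ are minimal sets of $F_\varepsilon^N$, so any two coincide or are disjoint. Let $m$ be the least period of $\mathcal T$; it divides $N$. On $\mathcal T$, the map $F_\varepsilon^m$ commutes with a minimal rotation, so it is itself a rotation. It is Diophantine because one of its powers is.

The orbits through $\mathcal T$ thus fill a Lagrangian torus. The flow on it is the suspension of a Diophantine rotation under an analytic return time. Solving the cohomological equation for the return time makes this flow linear.

*Measure.* Since $\det A=1$, the Liouville measure is $dz/dH_\varepsilon$. During one return, a set $\mathcal K$ of the section sweeps out measure $\int_{\mathcal K}(\ell+o(1))\,d\mathrm{vol}$.

The sets $\{H_\varepsilon\le e\}$ are convex and converge to simplices of volume $e^n/(n!\,c_1\cdots c_n)$. By the Brunn–Minkowski inequality, the $n$-th roots of their volumes are concave in $e$. Hence the derivatives in $e$ converge too, and the measure of $\{H_\varepsilon=1\}$ tends to

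$$\frac1{(n-1)!\,c_1\cdots c_n}.$$

This proves (A). For (B), the centroid of $\mathcal D$ is fixed by $L$ and so equals $T^*$. Therefore $\int_{\mathcal D}\ell\,d\mathrm{vol}=\operatorname{vol}\mathcal D/q(c)$, which gives $f_*$. ∎

### 5.2 Any even number of species

**Lemma 2.** *For almost every $c$ there are no resonances. Resonances of order at most four occur only on a proper algebraic subset.*

*Proof.* Let $R(\mu)=\mu U-U^{\mathsf T}$. By (3), the bilinear form $R(\mu)$ restricts on $V$ to $b(\cdot,(\mu-L)\,\cdot)$. The determinant of the restriction of a form $R$ to $V$ is proportional to $r^{\mathsf T}(\operatorname{adj}R)r$. Since $\operatorname{adj}U=\pm e_1e_n^{\mathsf T}$,

$$P(\mu):=\det(\mu-L)=\pm\frac{r^{\mathsf T}\operatorname{adj}R(\mu)\,r}{r_1r_n}.$$

Let $\nu_j=e^{2\pi ij/(n-1)}$ for $j=1,\dots,d$. Subtracting consecutive rows shows that the kernel of $R(-\nu_j)$ is spanned by $(\nu_j^{-l})_l$. Likewise its left kernel is spanned by $(\nu_j^{l})_l$. Hence

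$$P(-\nu_j)=\kappa_j\frac{|\hat r_j|^2}{r_1r_n},\qquad \hat r_j=\sum_lr_l\nu_j^l,$$

with constants $\kappa_j\ne0$ independent of $r$.

For fixed $r_1$ and $r_n$, the map $(r_2,\dots,r_{n-1})\mapsto(\hat r_j)\in\mathbb C^d$ is an affine bijection, by the Vandermonde determinant. So $r\mapsto(|\hat r_j|^2/r_1r_n)_j\in\mathbb R^d$ is a submersion almost everywhere. Its value is also a smooth function of $\vartheta$, since

$$P(\mu)=(\mu-1)\prod_j(\mu^2-2\mu\cos\vartheta_j+1).$$

The resonant $\vartheta$ form a null set, whose image under that smooth function is null. The resonant parameters therefore form a null set.

Finally, the product of $e^{im\cdot\vartheta}-1$ over $0<\sum|m_j|\le4$ is a symmetric polynomial in the $\cos\vartheta_j$. It is thus a rational function of $c$, and by the first part it is not identically zero. ∎

Assume now that there are no resonances of order at most four and that no $r_l$ vanishes. Up to degree four, $\bar S$ is then the average of $S$ over all angles. Put $X_l^*=X_l(T^*)$. The fourth derivative of $X\log X$ is $2X^{-3}$, so by (6) the quartic part of $\bar S$ is $\frac12\sum\beta_{ij}|\zeta_i|^2|\zeta_j|^2$, where

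$$\beta_{ij}=(2-\delta_{ij})\sum_{l=1}^{n-1}\frac{\gamma_l}{(X_l^*)^3}\,|X_l(v^i)|^2\,|X_l(v^j)|^2 . \tag{13}$$

**Lemma 3.** *The matrix $\beta$ is invertible for all $c$ outside a proper algebraic subset.*

*Proof.* Consider the boundary parameter $c^\circ=(0,2,0,\dots,0,1)$, for which $r=(-3,-1,1,\dots,1,2)$. Proposition 2 still applies, since its proof used only $r_1r_n\ne0$ and $q(c)>0$.

An eigenvector $v\in W\otimes\mathbb C$ satisfies

$$0=b(v,c^\circ)=2v_1+(v_1+\dots+v_{n-1}).$$

If $v_1=0$, this gives $\lambda(v)=0$, and (4) forces $v=0$. So every eigenvector has $v_1\neq0$. Since $L$ is diagonalizable, its eigenvalues at $c^\circ$ are also simple. Both properties therefore hold near $c^\circ$, and outside a proper algebraic subset.

Normalize $v^j_1=1$. Then $\det\beta$ is a rational expression in $c$ and the eigenvalues. It is unchanged when the pairs $e^{\pm i\vartheta_j}$ are permuted or a pair is swapped. Hence it is a rational function of $c$, and it remains to show that it is nonzero.

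A direct summation gives

$$X_l^*=\frac{(c_1+\dots+c_l)(c_{l+1}+\dots+c_n)}{q(c)} .$$

As $c\to c^\circ$ through positive vectors, $X_1^*\to0$ and the other $X_l^*$ tend to $1$. The $\gamma_l$ and $v^j$ stay bounded, $\gamma_1\to-2/3$, and $X_1(v^j)=-r_1\to3$. Thus $(X_1^*)^3\beta$ tends to a nonzero multiple of the matrix $(2-\delta_{ij})$. The eigenvalues of that matrix lie in $\{2d-1,-1\}$, so it is invertible. ∎

Lemmas 2 and 3, together with Lemma 1(A) for $p=2$, prove the second assertion of part (b). Together with Lemma 1(B), they prove part (c) for almost every $k$.

### 5.3 Four species

**Lemma 4.** *If $n=4$, then for every positive $c$ the hypothesis of Lemma 1(A) holds with $p=2$ or $p=3$.*

*Proof.* Take the trace of $L$ in (4), with $(LT)_1$ determined by $r\cdot LT=0$. This gives

$$2\cos\vartheta=1+\frac{c_2^2+c_2c_3+c_3^2}{q(c)+c_2^2+c_2c_3+c_3^2}. \tag{14}$$

Hence $0<\vartheta<\pi/3$, and there is no resonance of order at most six. Consequently

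$$\bar S=S(T^*)+M_1|\zeta|^2+\tfrac12M_2|\zeta|^4+\tfrac23M_3|\zeta|^6+O(|\zeta|^7).$$

The coefficients are those of the circle average of $S$, so they are continuous in $c$ for a continuous choice of the eigenvector $v$. We must show that $M_2$ and $M_3$ do not both vanish.

Suppose first that no $r_l$ is zero. By (6),

$$M_j=\sum_{l=1}^3a_ly_l^{\,j},\qquad a_l=\gamma_lX_l^*,\qquad y_l=\frac{|X_l(v)|^2}{(X_l^*)^2}.$$

Let $m$ be the index with $r_m<0<r_{m+1}$. Then $a_l<0$ for $l\ne m$, while

$$M_0:=\sum_la_l=\sum_lT_l^*>0 .$$

The identity $y_m^3-3y_my^2+2y^3=(y-y_m)^2(y_m+2y)$ gives

$$3y_mM_2-2M_3=y_m^3M_0+\sum_{l\ne m}|a_l|\,(y_l-y_m)^2(y_m+2y_l). \tag{15}$$

The right side is positive unless all $y_l$ vanish. In that case $r_lv_l=0$ for every $l$. At most one $r_l$ can be zero, so $v$ would have at most one nonzero entry. This is impossible for an eigenvector with a nonreal eigenvalue.

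If some $r_l=0$, approximate $c$ by parameters with all $r_l\ne0$ and a fixed $m$. The numbers $|a_l|=X_l^*(c_l+c_{l+1})/|r_lr_{l+1}|$ stay bounded below. The $y_l$ converge, and by the argument just given their limits are not all zero. So the left side of (15) is positive in the limit as well. ∎

This completes part (b).

It remains to treat $c=(1,1,1,1)$. Here $q(c)=6$, and (14) gives $2\cos\vartheta=4/3$. This is not an algebraic integer, so $\vartheta/\pi$ is irrational. By Lemma 4, $\bar S''\not\equiv0$, and Lemma 1(B) applies.

The vectors

$$(1,-1,-1,1)/\sqrt2,\qquad(-1,3,-3,1)/\sqrt{10}$$

form an orthonormal basis of $W$ for $-q$. The four coordinate functions therefore have squared norms $3/5$, $7/5$, $7/5$ and $3/5$. Since $T^*_l=1/6$, the set $\mathcal D$ is a disc of squared radius $\frac1{36}\cdot\frac57=\frac5{252}$.

By Proposition 2, $|\omega|$ is the Euclidean area form divided by $\sin\vartheta=\sqrt5/3$. The prefactor in $f_*$ equals $1$, so

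$$f_*=\pi\cdot\frac5{252}\cdot\frac3{\sqrt5}=\frac{\pi\sqrt5}{84}.$$

The theorem is proved. ∎

## 6 Conclusions

In the hierarchical model, sustainability is decided by the signs of the $k_l$ and does not depend on chaos. For every sustainable four-species model, and for generic ones in every even dimension, all high energy levels contain a definite proportion of coexisting orbits that are quasi-periodic with zero Lyapunov exponents. For $n=4$ each of the tori separates its energy level, which is a three-sphere. No orbit is then dense, so the topological mixing proposed in [5] cannot hold on the whole level.

These results are compatible with the chaos observed in [3,5], since they make no claim about motion outside the island $\mathcal D$. We have not estimated the threshold energy or treated odd $n$. For $n\ge6$, it remains open whether the exceptional algebraic set in part (b) can be removed.
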